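\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage{natbib}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Pb}{\mathsf{P}}
\newcommand{\Eb}{\mathsf{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\done}{\hfill$\square$}

\title{The Optimal Test for Treatment Differences, and its Power, in Clinical Trials using the Bayes-Optimal Design or a Forward Looking Gittins Index Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Designs that maximise patient benefit have low power, and it has been proposed to recover power by testing with the allocations in place of the outcomes. This raises three questions: what is the null distribution of the allocations, can a test that uses the outcomes do better, and how much power is really lost? We answer them with exact constants, for large trials with binary outcomes and small significance levels. The results cover the forward looking Gittins index rule with any number of arms and the exact Bayes-optimal two-armed design. Suppose that the design's horizon is the trial size $N$. If the control ties with the best experimental arm, the probability that it receives at most a small fraction $t$ of the patients is asymptotically $2t\log(1/t)$, whatever the priors, block size and success probabilities. The greatest power that any level $\alpha$ test can guarantee at standardized differences of at least $\delta$ is $\min\{1,\alpha N\delta^2/(4\log^2(N\delta^2))\}+o(1)$, and a test using only the number of control patients attains it. Power close to one therefore takes about $\log(1/\alpha)/(2\alpha)$ times as many patients as a two-armed trial with equal randomization.
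\end{abstract}

\section{Introduction}

The design that maximises the expected number of successes in a trial can be found by dynamic programming \citep{Bellman1956,Berry1972}. It is the benchmark for patient benefit, but it has no closed form, and its behaviour as an experiment is known mainly from computation \citep{Jacko2019}. The index rule of \citet{Gittins1979} solves the discounted version of the problem. The Forward Looking Gittins Index (FLGI) rule of \citet{Villar2015b} turns it into a block randomized procedure, which \citet{Villar2018} extend to covariates. All of these designs nearly abandon an arm that looks inferior, and standard tests then perform poorly \citep{Villar2015}.

\citet{Barnett2020} observed that the abandonment is itself evidence. They proposed to test for superiority with the FLGI allocation probabilities, and in simulations found power near that of equal randomization. They left global tests in multi-armed trials open, and expected the idea to work for other strongly adaptive designs. It has since been developed for Thompson sampling \citep{Deliu2021,Deliu2025}. \citet{Zetterstrom2026} ask for the upper limit of the approach, and find by simulation that the choice of statistic matters greatly. Exact critical values can be computed for two-armed trials of about 1000 patients \citep{Baas2024}, and \citet{Guo2022} estimate treatment differences from the actions of two particular bandit algorithms. We know of no earlier result that gives the null tail of an allocation statistic in closed form, or the best attainable power with its constant, for the FLGI rule or the optimal design.

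In this paper we obtain both. The statistic is the number of patients on the control. Its null tail has a simple form with no nuisance parameter, and asymptotically no test improves on it, even with access to every outcome. The same calculation gives the exact price of patient benefit, which is large.

The closest mathematical work concerns one unknown arm compared with a known one. \citet{Chernoff1965} found the asymptotic stopping boundary for Brownian observations, and \citet{Chang1987} found it for the Gittins index; see \citet{Yao2006} and \citet{Lattimore2016} for normal outcomes. \citet{Lai1987} used this boundary to construct rules with first-order optimal risk. First-order optimality determines error probabilities only on the logarithmic scale, which is also the scale of the regret tails in \citet{Fan2021}. To obtain constants we show that the two-armed optimal design itself follows the boundary of Chernoff and Ray, to within a factor $1+o(1)$ in the likelihood ratio.

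Section \ref{sec:prop} describes the designs and the boundary. Section \ref{sec:test} gives the null distribution and the optimal power. Section \ref{sec:app} applies them to sample size, the discount factor and biomarker categories, and Section \ref{sec:disc} discusses limitations. Proofs are in the supporting information.

\section{Properties of the Allocation Rules}\label{sec:prop}

\subsection{The Optimal Design and the FLGI Procedure}

A trial of $N$ patients has a control arm $0$ and a fixed number $J$ of experimental arms. Outcomes are independent and binary, with success probabilities $p=(p_0,\ldots,p_J)\in[a,1-a]^{J+1}$, where $0<a<1/2$ is fixed. Write $p_*=\max_{k\ge1}p_k$ and $\sigma(u)=\sqrt{u(1-u)}$. We test
\[
H_0:\ p_*\le p_0\qquad\mbox{against}\qquad H_\delta:\ p_*-p_0\ge\delta\,\sigma(p_*).
\]
For $J>1$ this is the global test of whether any treatment beats the control. Let $N_k$ be the final number of patients on arm $k$.

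The designs treat the success probabilities as independent random variables $\theta_k$. Their priors are fixed and have continuous positive densities on $[0,1]$, the uniform prior being the usual choice. We write $\Pb,\Eb$ for posterior calculations and $\PP,\EE$ for calculations under the true $p$.

The \emph{state} of an arm is its numbers of successes and failures, and its \emph{count} is their sum. A \emph{neighbour} of a state is obtained by adding between $0$ and $B$ outcomes, where $B$ is the block size. The index of a state is
\[
GI=\sup_{\nu\ge1}\frac{\Eb[\theta D(\nu)]}{\Eb[D(\nu)]},
\]
where $\nu$ ranges over stopping times of the arm's future outcomes, possibly randomized or infinite. For the Gittins index with discount factor $\beta$, $D(\nu)=(1-\beta^\nu)/(1-\beta)$, and the \emph{horizon} is $T=1/(1-\beta)$. For the finite-horizon index, $D(\nu)=\min(\nu,T)$. We consider two designs.

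\emph{The optimal design.} Here $J=1$, $B=1$ and $T=N$. The design maximises the prior expected number of successes, with ties broken in any way. It is not an index rule.

\emph{The FLGI procedure.} Here $J$ and $B$ are arbitrary but fixed, and $\beta$ may depend on $N$. Patients arrive in blocks of at most $B$. Each is independently randomized, with the probability of arm $k$ equal to the posterior expected share of the block that the Gittins index rule would give to $k$. We use only one consequence of this definition, which also holds when the share is estimated by Monte Carlo simulation:
\begin{quote}
(F) Arm $k$ is used in a block only if, at the start of the block, every other arm's state has a neighbour whose index is at most that of arm $k$.
\end{quote}
To see this, consider the first use of arm $k$ in a simulated block.

\subsection{Calculation of the Boundary}

Limits are taken as $N\to\infty$, and $\ell=\log N$. We write $x\prec y$ if $x\ell^A/y\to0$ for every fixed $A$. We assume throughout that $\log T=O(\ell)$.

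Trying an arm in place of a known success probability $\lambda$ brings a gain if $\theta>\lambda$ and a loss otherwise. The best ratio of the two is
\[
\Gamma(\lambda)=\sup_{\nu\ge1}\frac{\Eb[D(\nu)(\theta-\lambda)_+]}{\Eb[D(\nu)(\lambda-\theta)_+]}.
\]
It is non-increasing in $\lambda$, and $GI>\lambda$ if and only if $\Gamma(\lambda)>1$.

Let $\phi$ be the standard normal density. For $w>0$ define $z_w(\tau)>0$ by
\begin{equation}\label{eq:z}
T\phi(z_w(\tau))=2w\tau\, z_w(\tau).
\end{equation}
As $T/\tau\to\infty$, for fixed $w\ne w'$,
\begin{equation}\label{eq:zw}
z_w(\tau)^2\sim2\log(T/\tau),\qquad z_w(\tau)-z_{w'}(\tau)\sim\frac{\log(w'/w)}{z_1(\tau)}.
\end{equation}
More precisely $z_1^2=2\log(T/\tau)-\log\log(T/\tau)-\log16\pi+o(1)$, which is the Brownian boundary of \citet{Chernoff1965} and \citet{Chang1987}.

Finally, let $\hat p_{k,\tau}$ be the proportion of successes in the first $\tau$ outcomes of arm $k$. The control's standardized shortfall from a value $u$ is
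\[
Z_\tau(u)=\sqrt\tau\,(u-\hat p_{0,\tau})/\sigma(u).
\]

\section{Testing for Superiority with Allocation Counts}\label{sec:test}

The first two Theorems hold for both designs.

\begin{Theorem}\label{thm:null}
Let $1\prec n\prec\min(N,T)$ and $t=n/T$. Then
\[
\sup_{p\in H_0}\PP_p(N_0\le n)=(1+o(1))\,2t\log(1/t).
\]
The same formula holds for $\PP_p(N_0\le n)$, uniformly over $p$ with $p_0=p_*$.
\end{Theorem}

\begin{Theorem}\label{thm:power}
Let $1\prec\delta^{-2}\prec\min(N,T)$, let $\alpha\in(0,1)$ depend on $N$ in any way, and put
\[
R=\frac{\alpha T\delta^2}{4\log^2(T\delta^2)}.
\]
Let $\psi$ range over all tests of level $\alpha$ on $H_0$, using any of the trial data. Then
\[
\sup_\psi\ \inf_{p\in H_\delta}\EE_p\psi=\min(1,R)+o(1).
\]
This value is attained by a randomized level $\alpha$ test that uses only $N_0$. If $\liminf R>1$, the non-randomized test that rejects for $N_0\le c$, with $c$ the largest critical value of level $\alpha$, has power tending to one uniformly on $H_\delta$.
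\end{Theorem}

For example, when $T=N$ the conditions allow $n=N^\gamma$ and $\delta=N^{-\gamma/2}$ for any $0<\gamma<1$. The Theorems are deduced in Appendix C from three Lemmas, which are proved in Appendix B. The first applies to both kinds of index.

\begin{Lemma}\label{lem:index}
Let a state have count $\tau$ with $1\prec\tau\prec T$, and a success proportion $\hat p$ that stays in a compact subset of $(0,1)$. For each fixed $w>0$,
\[
\Gamma\big(\hat p+\sigma(\hat p)z_w(\tau)/\sqrt\tau\big)\to w .
\]
\end{Lemma}

The other two say that the control is abandoned neither before nor after it reaches the boundary. In both, $1\prec n\prec\min(N,T)$, $\eta\in(0,1)$ is fixed, and the bounds are uniform in $p$.

\begin{Lemma}\label{lem:early}
Under $H_0$, outside an event of probability $o(n/T)$, $N_0\le n$ implies that $Z_\tau(p_0)\ge z_{1+\eta}(\tau)$ for some $\tau\in[n/\ell^6,n]$.
\end{Lemma}

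\begin{Lemma}\label{lem:late}
For any $p$, with probability $1-o(1)$, the control is not used in any block at whose start its count $\tau$ lies in $[n/\ell^6,n]$ and satisfies $Z_\tau(p_*)\ge z_{1-\eta}(\tau)$.
\end{Lemma}

The boundary $z_1$ turns out to be, asymptotically, a level set of a likelihood ratio mixed over treatment differences $\xi$ with density proportional to $\xi^{-3}$. A design that pursues only patient benefit is therefore also carrying out a mixture sequential test in the sense of \citet{Robbins1970}, and $N_0$ records when that test stopped. This is why the outcomes add nothing. It also shows why the design cannot be ignored in the analysis. The normal tail probability at the boundary is asymptotically $2t$, which is too small by the factor $\log(1/t)$.

For the FLGI procedure, $N_0$ may be replaced in both Theorems by the sum $S$, over patients, of the allocation probabilities to the control. Indeed, the Chernoff bounds for adapted indicators \citep{Freedman1973} give probability at most $e^{-c\eta^2n}$, for an absolute constant $c>0$, to each of the events $\{S\le n,\ N_0\ge(1+\eta)n\}$ and $\{N_0\le n,\ S\ge(1+\eta)n\}$. The optimal power is thus attained by an allocation probability test.

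On the logarithmic scale, the optimality of $N_0$ extends to every design that attains the bound of \citet{Lai1985}. Examples are KL-UCB \citep{Garivier2011} and Thompson sampling \citep{Kaufmann2012}. The proof is a short use of Lai and Robbins' change of measure. Let $I(u,v)$ denote the Bernoulli Kullback--Leibler divergence.

\begin{Theorem}\label{thm:univ}
Suppose a sequence of designs has $\limsup\EE_pN_k/\ell\le1/I(p_k,\max_jp_j)$ for every $p\in(0,1)^{J+1}$ and every inferior arm $k$. Fix $p$ with $p_0<p_*$, and $c>1/I(p_0,p_*)$. The test that rejects for $N_0\le c\ell$ has power tending to one at $p$, and type I error at most $N^{-1+o(1)}$ at each fixed null point. For fixed $\epsilon>0$, any test with type I error at most $N^{-1-\epsilon}$ at $(p_*,p_1,\ldots,p_J)$ has power tending to zero at $p$.
\end{Theorem}

\section{Application}\label{sec:app}

\subsection{Sample Size}

\begin{Corollary}\label{cor}
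Use the optimal design, or the FLGI procedure with $\beta=1-1/N$. Fix $0<\gamma<1$. Let $\alpha,\delta\to0$ with $\log\log(1/\delta)=o(\log(1/\alpha))$ and $\log\log(1/\alpha)=o(\log(1/\delta))$. The least $N$ for which some level $\alpha$ test has power at least $\gamma$ throughout $H_\delta$ is
\[
(4\gamma+o(1))\,\frac{\log^2(1/\alpha)}{\alpha\,\delta^2}.
\]
The answer is the same if only tests based on $N_0$ are allowed.
\end{Corollary}

For two equally randomized arms, the usual sample size formula gives $(8+o(1))\log(1/\alpha)/\delta^2$. The ratio is $\gamma\log(1/\alpha)/(2\alpha)$. Halving the significance level adds a fixed number of patients under equal randomization, but doubles the size of a trial that is optimal for patient benefit. No choice of test can remove this difference.

\subsection{Choice of Discount Factor, Multiple Arms and Biomarkers}

Within the range of Theorem \ref{thm:power}, the power of the FLGI procedure depends on the discount factor and not on the trial size. For $\alpha$ and $\delta$ as in Corollary \ref{cor} and fixed $\eta>0$, choose
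\[
1-\beta=\frac{\alpha\delta^2}{4(1+\eta)\log^2(1/\alpha)}.
\]
Then $R\to1+\eta$, so the power tends to one already for $N\sim\alpha^{-c}\delta^{-2}$, with any fixed $c>0$. By (\ref{eq:consistent}) below, with probability tending to one under $H_\delta$ the control receives at most $(2+o(1))\log(1/\alpha)/\delta^2$ patients. This is half the number under equal randomization. The practical remedy for low power is therefore to give the design a horizon longer than the trial.

None of the formulae involves $J$. To this order, the global test based on $N_0$ needs no multiplicity adjustment and is optimal.

In the covariate-adjusted procedure studied by \citet{Barnett2020}, each biomarker category has its own states. When the allocation probabilities are computed exactly, property (F) holds within each category. Conditionally on the sequence of categories, Theorems \ref{thm:null} and \ref{thm:power} then apply to each subgroup hypothesis, with $N$ the size of that subgroup.

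\section{Discussion}\label{sec:disc}

The results support one part of the proposal of \citet{Barnett2020} and limit the other. Allocations alone do give an asymptotically optimal test after a design that maximises patient benefit. However, the closeness to equal randomization seen in their simulations cannot persist at small significance levels, unless the horizon is made much longer than the trial.

There are limitations. The formulae concern levels that are smaller than every power of $1/\log N$, and we have not proved a rate of convergence. We expect convergence to be slow, so for a trial of conventional size the critical value should be calibrated exactly. We have analysed the count $N_0$ and the sum of the allocation probabilities, but not the dichotomised statistic of \citet{Barnett2020}. The optimal design is treated only for two arms, and time trends are excluded. Some restriction on the success probabilities is necessary: if $p_0=p_1=1$, the Gittins index rule with identical priors never leaves the arm that it tries first.

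\begin{thebibliography}{99}
\bibitem[Freedman(1973)]{Freedman1973} Freedman, D. (1973). Another note on the Borel--Cantelli lemma and the strong law, with the Poisson approximation as a by-product. \emph{Ann. Probab.} 1, 910--925.
\end{thebibliography}

\newpage
\appendix
\section*{Supporting Information}

\section{APPENDIX A: Preliminary Calculations}

Constants $c,C>0$ do not depend on $N$ or $p$ and may change from line to line. A quantity is \emph{negligible} if it is $O(N^{-A})$ for every $A$. Each arm is given an infinite sequence of outcomes, which the design reads in order. By Hoeffding's inequality, the event
\[
\mathcal E=\{|\hat p_{k,\tau}-p_k|\le\ell/\sqrt\tau\mbox{ for all $k$ and }1\le\tau\le N\}
\]
fails with negligible probability.

\subsection{Posterior distributions}

For a state with count $\tau\ge1$ and proportion $\hat p$, the posterior density $f$ is proportional to the prior density times $e^{-\tau I(\hat p,\theta)}$. The integral of this exponential over $[0,1]$ is at least $1/(\tau+1)$ by the beta integral, and at most $C/\sqrt\tau$ by Pinsker's inequality. Hence
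\begin{equation}\label{eq:post}
c\sqrt\tau\,e^{-\tau I(\hat p,\theta)}\le f(\theta)\le C\tau\, e^{-2\tau(\theta-\hat p)^2}.
\end{equation}
For a state as in Lemma \ref{lem:index}, let $U=\sqrt\tau(\theta-\hat p)/\sigma(\hat p)$. For $|U|\le\ell$ we have $\tau I(\hat p,\theta)=U^2/2+O(\ell^3/\sqrt\tau)$. With (\ref{eq:post}) and continuity of the prior, this shows that
\begin{equation}\label{eq:normal}
\mbox{the density of $U$ is $(1+o(1))\phi$ uniformly on $[-\ell,\ell]$, and negligible elsewhere.}
\end{equation}

Given $\lambda$ and $b>0$, let $\rho_b$ be the first time that the future outcomes $X_i$ of an arm satisfy $\sum(X_i-\lambda)\le-b$. Given $\theta$,
\begin{equation}\label{eq:barrier}
(\lambda-\theta)\Eb_\theta\rho_b\le b+1\quad(\theta<\lambda),\qquad
\Pb_\theta(\rho_b<\infty)\le e^{-8b(\theta-\lambda)}\quad(\theta>\lambda).
\end{equation}
The first bound is Wald's identity. The second holds because $\exp\{-8(\theta-\lambda)\sum(X_i-\lambda)\}$ is a supermartingale, by Hoeffding's lemma.

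If $\Pb(\theta\ge\lambda+M)\ge x$ with $0<M\le1$, the rule $\rho_{1/M}$ therefore has gain at least $(1-e^{-8})xMT$ and loss at most $2/M$. Thus
\begin{equation}\label{eq:crude}
\Pb(\theta\ge\lambda+M)\ge\frac{3}{TM^2}\quad\Longrightarrow\quad GI>\lambda .
\end{equation}

\begin{Lemma}\label{lem:opt}
Fix an arm $k$ and $A>0$. Let $1\le m\le N$ and $N^{-A}\le x\le1$. Outside an event of probability at most $C\ell^3x$, every neighbour of each of the arm's states with count at most $m$ has $\Pb\{\theta\ge p_k+1/(\ell\sqrt m)\}\ge x$.
\end{Lemma}

\noindent\emph{Proof.} Theorem 10 of \citet{Garivier2011}, applied to each tail, gives for $y>1$
\[
\PP\{\tau I(\hat p_{k,\tau},p_k)>y\mbox{ for some }\tau\le N\}\le2e\lceil y\ell\rceil e^{-y}.
\]
Work outside this event, with $y=O(\ell)$, and put $v=1/(\ell\sqrt\tau)$. We have $|\hat p_{k,\tau}-p_k|\le\sqrt{y/\tau}$ and $\partial_\theta I(\hat p,\theta)=(\theta-\hat p)/\sigma(\theta)^2$. Hence $\tau I(\hat p_{k,\tau},\theta)\le y+C$ on $[p_k+v,p_k+2v]$. By (\ref{eq:post}) this interval has posterior probability at least $ce^{-y}/\ell$. The same bound holds for $\tau=0$ with $v=1/\ell$.

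Adding at most $B$ outcomes multiplies this probability by at least $(a/2)^B$, so the bound holds for neighbours with a smaller $c$. Choose $y$ so that $ce^{-y}/\ell=x$. If this gives $y\le1$, then $C\ell^3x\ge1$ and there is nothing to prove.\done

\subsection{An interchange inequality for the optimal design}

Interchange arguments are classical for bandits \citep{Berry1972,Gittins1979}. We need the following form. Suppose that, with $r$ patients remaining, the optimal design next uses arm $i$, and let $j$ be the other arm. Let $\nu_i\ge1$ and $\nu_j=r-\nu_i$ be the numbers of remaining patients that the two arms will receive. Given $\theta_i$, the outcome sequence of arm $i$ and any randomization, $\nu_j$ is a stopping time for the outcomes of arm $j$. The same holds with the arms exchanged.

\begin{Lemma}\label{lem:inter}
For every stopping time $0\le\rho\le r$ of the future outcomes of arm $j$,
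\begin{equation}\label{eq:inter}
\Eb[(\theta_j-\theta_i)(\rho-\nu_j)_+]\le0 .
\end{equation}
Moreover, if $\Pb(\theta_i>\lambda)<N^{-3}$, then the index of arm $j$ with finite horizon $r$ is at most $\lambda+1/N$.
\end{Lemma}

\noindent\emph{Proof.} Consider the policy that first gives arm $j$ to $\rho$ patients and stores their outcomes. It then imitates the optimal design, answering that design's first $\rho$ calls on arm $j$ from the store, until $r$ patients have been treated. It gives arm $j$ to $\max(\rho,\nu_j)$ patients. The expected number of successes of any policy is the expectation of the sum over arms of $\theta_k$ times the number treated. The left side of (\ref{eq:inter}) is therefore this policy's advantage over the optimal design, which cannot be positive.

For the second claim, let $V_k=\max_{0\le\rho\le k}\Eb[\rho(\theta_j-\lambda)]$. Randomization does not increase this maximum. For $r\ge2$, an optimal rule for $V_{r-1}$ stops before time $r-1$ only when the posterior mean is at most $\lambda$. The terms $\Eb[(\theta_j-\lambda)\ind\{\rho>k\}]$, $0\le k\le r-2$, are therefore non-decreasing, and they sum to $V_{r-1}$. Treating one more patient on $\{\rho=r-1\}$ adds the last term again. Hence $V_r-V_{r-1}\ge V_r/r$, which also holds for $r=1$.

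If the index exceeded $\lambda+1/N$, then $V_r\ge1/N$. Take $\rho$ optimal for $V_r$. As $\min(\rho,\nu_j)\le r-1$,
\[
\Eb[(\theta_j-\lambda)(\rho-\nu_j)_+]\ge V_r-V_{r-1}\ge N^{-2}.
\]
Also $\Eb[(\lambda-\theta_i)(\rho-\nu_j)_+]\ge-N\Pb(\theta_i>\lambda)>-N^{-2}$. Adding the two contradicts (\ref{eq:inter}).\done

\section{APPENDIX B: Proofs of the Lemmas}

\subsection{Proof of Lemma \ref{lem:index}}

Write $z=z_w(\tau)$, $\Delta=\sigma(\hat p)z/\sqrt\tau$, $\lambda=\hat p+\Delta$ and $\kappa=z^2/(2\tau)$, so that $\kappa\sim I(\hat p,\lambda)$. By (\ref{eq:zw}), $z^2=O(\ell)$ and $\log\ell=o(z^2)$. By (\ref{eq:normal}) and (\ref{eq:z}),
\begin{equation}\label{eq:gain}
\Eb(\theta-\lambda)_+\sim\frac{\sigma(\hat p)\phi(z)}{z^2\sqrt\tau}=\frac{w\Delta}{\kappa T}.
\end{equation}
Fix $y>0$ and $0<\epsilon<1/4$, and let $G=[\hat p-\epsilon\Delta,\hat p+\epsilon\Delta]$. Then (\ref{eq:normal}) also gives three further facts. First, $\Pb(\theta\notin G)\prec1$. Second, the share of (\ref{eq:gain}) that comes from $\theta-\lambda<\Delta/\ell^2$ is $o(1)$, since $\theta-\lambda$ has scale $\Delta/z^2$ on $\{\theta>\lambda\}$. Third, the share from $\theta-\lambda>\epsilon\Delta$ is $\prec1$.

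\emph{Lower bound.} Let $\rho'$ be the first time that the log likelihood ratio of $\hat p$ to $\lambda$, computed from future outcomes, reaches $y$. Take $\nu=\min(\rho',\rho_b)$ with $b=\ell^3/\Delta$. For $\theta\ge\lambda$ the likelihood ratio is a supermartingale, so $\Pb_\theta(\rho'<\infty)\le e^{-y}$. For $\theta\ge\lambda+\Delta/\ell^2$, (\ref{eq:barrier}) gives $\Pb_\theta(\rho_b<\infty)=o(1)$. As $D(\infty)=T$,
\[
\Eb[D(\nu)(\theta-\lambda)_+]\ge(1-e^{-y}-o(1))\,w\Delta/\kappa .
\]
For $\theta\in G$, the increments of the log likelihood ratio are $o(1)$ and have mean at least $(1-2\epsilon-o(1))\kappa$. We use Wald's identity for $\rho'$ on $G$, and (\ref{eq:barrier}) off $G$, to obtain
\[
\Eb[D(\nu)(\lambda-\theta)_+]\le\frac{(1+\epsilon)(y+o(1))\Delta}{(1-2\epsilon)\kappa}+(b+1)\Pb(\theta\notin G).
\]
The last term is $o(1/\Delta)=o(\Delta/\kappa)$. Letting $\epsilon,y\to0$ gives $\liminf\Gamma(\lambda)\ge w$.

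\emph{Upper bound.} Take any $\nu$, any $\theta'\in G$ and any $\theta>\lambda$, and put $h=\Eb_{\theta'}\min(\nu,\tau)$. The data observed up to time $\min(\nu,\tau)$ have divergence $hI(\theta',\theta)$ between $\theta'$ and $\theta$. For any bounded function $g$ of these data, the divergence is at least $\Eb_{\theta'}g-\log\Eb_\theta e^g$. Taking $g=-y\ind\{\nu>k\}$, with $0\le k\le\tau$, gives
\[
(1-e^{-y})\Pb_\theta(\nu>k)\le hI(\theta',\theta)+y\Pb_{\theta'}(\nu>k).
\]
Now $D(\nu)\le\min(\nu,\tau)+T\ind\{\nu>\tau\}$ and $\Pb_{\theta'}(\nu>\tau)\le h/\tau$. Therefore
\begin{equation}\label{eq:DV}
(1-e^{-y})\Eb_\theta D(\nu)\le(T+\tau)\{I(\theta',\theta)+y/\tau\}h .
\end{equation}
Here $y/\tau=o(\kappa)$ and $h\le\Eb_{\theta'}D(\nu)/(1-\tau/T)$.

We multiply (\ref{eq:DV}) by $\theta-\lambda$ and integrate over the posterior. Where $\theta\le\lambda+\epsilon\Delta$, we have $I(\theta',\theta)\le\{(1+2\epsilon)^2+o(1)\}\kappa$. Elsewhere on $\{U\le\ell\}$ we have $I(\theta',\theta)\le C\ell^2\kappa$, so this region contributes a share $o(1)$. On $\{U>\ell\}$ the density is negligible and $I(\theta',\cdot)$ is integrable. By (\ref{eq:gain}), uniformly in $\nu$,
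\[
\Eb[D(\nu)(\theta-\lambda)_+]\le\frac{(1+2\epsilon)^2+o(1)}{1-e^{-y}}\,w\Delta\inf_{\theta'\in G}\Eb_{\theta'}D(\nu).
\]
The loss $\Eb[D(\nu)(\lambda-\theta)_+]$ is at least $(1-\epsilon)\Delta\Pb(\theta\in G)$ times the same infimum. Letting $\epsilon\to0$ and $y\to\infty$ gives $\limsup\Gamma(\lambda)\le w$.\done

\subsection{Proof of Lemma \ref{lem:early}}

Work on $\mathcal E\cap\{N_0\le n\}$ and put $\lambda=p_0+\ell^2/\sqrt N$. For the optimal design, indices in this proof have finite horizon $T'=\lfloor N(1-2/\ell)\rfloor\sim T$. We first show that
\begin{equation}\label{eq:low}
\mbox{some control state with count $\tau\le n$ has a neighbour with $GI\le\lambda$.}
\end{equation}
Under $H_0$, by (\ref{eq:post}), an experimental arm with count at least $N/\ell$ has $\Pb(\theta>\lambda-1/N)$ negligible.

For the FLGI procedure such an arm has $GI\le\lambda$, because $1\le D(\nu)\le T\le N^C$. Some experimental arm receives at least $(N-n)/J$ patients, so it is used in a block that it starts with count at least $N/\ell$. Property (F) gives (\ref{eq:low}).

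For the optimal design, apply Lemma \ref{lem:inter} at the moment when arm $1$ is used with count $\lceil N/\ell\rceil$. At least $T'$ patients remain, and the index increases with the horizon, so (\ref{eq:low}) follows.

Next put $m=n/\ell^6$ and $M=1/(2\ell\sqrt m)$, and apply Lemma \ref{lem:opt} to the control with $x=4/(TM^2)$. The exceptional event has probability $O(\ell^5m/T)=o(n/T)$. Outside it, (\ref{eq:crude}) shows that all neighbours of states with count at most $m$ have $GI>p_0+M>\lambda$. The count in (\ref{eq:low}) therefore lies in $[m,n]$.

Apply Lemma \ref{lem:index}, with $w=1+\eta/2$, to the neighbour in (\ref{eq:low}). Replacing $T$ by $T'$ changes $w$ only by a factor $1+o(1)$. The neighbour has count $\tau+O(1)$ and proportion $\hat p_{0,\tau}+O(1/\tau)=p_0+O(\ell/\sqrt\tau)$. Since its index is at most $\lambda$,
\[
Z_\tau(p_0)\ge z_{1+\eta/2}(\tau)-O\big(\ell^2\sqrt{\tau/N}+\ell^2/\sqrt\tau\big).
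\]
The error is $\prec1$, so by (\ref{eq:zw}) the right side exceeds $z_{1+\eta}(\tau)$ for large $N$.\done

\subsection{Proof of Lemma \ref{lem:late}}

Label the arms so that $p_1=p_*$, and put
\[
M=\frac1{\ell\sqrt n},\qquad\lambda=p_*-3M,\qquad m_1=\Big\lceil\frac{4\ell^2}{M^2}\Big\rceil,\qquad x=\frac{\ell m_1}{\min(N,T)}\prec1 .
\]
By $\mathcal E$ and Lemma \ref{lem:opt}, with probability $1-o(1)$ the following hold for all states of arm $1$:
\begin{itemize}
\item[(i)] if the count is at most $m_1$, every neighbour has $\Pb(\theta_1\ge\lambda+3M)\ge x$;
\item[(ii)] if the count is at least $m_1$, the success proportion is at least $\lambda+5M/2$.
\end{itemize}
Assume these and $\mathcal E$, and consider a block at whose start the control is as in the Lemma.

We have $\lambda\ge\hat p_{0,\tau}+\sigma(\hat p_{0,\tau})z_{1-\eta/2}(\tau)/\sqrt\tau$ for large $N$. This is immediate if $p_*-\hat p_{0,\tau}>\ell/\sqrt\tau$, as $z_{1-\eta/2}=O(\sqrt\ell)$. Otherwise it follows from (\ref{eq:zw}), since $\sigma(\hat p_{0,\tau})/\sigma(p_*)=1+O(\ell/\sqrt\tau)$ and $M\sqrt\tau\le1/\ell$. By Lemma \ref{lem:index} and monotonicity of $\Gamma$, the control has
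\begin{equation}\label{eq:closed}
\Gamma(\lambda)\le1-\eta/3 .
\end{equation}

\emph{The FLGI procedure.} By (\ref{eq:closed}) the control has $GI\le\lambda$. Every neighbour of the state of arm $1$ has $GI>\lambda$. In case (i) this follows from (\ref{eq:crude}), and in case (ii) the posterior mean already exceeds $\lambda$ by (\ref{eq:post}). By (F), the control is not used.

\emph{The optimal design.} Suppose that the control is used, with $r$ patients remaining. We construct a stopping time $\rho$ for arm $1$ that violates (\ref{eq:inter}).

Let $m\ge0$ be the number of further outcomes needed to bring the count of arm $1$ to at least $m_1$. If $m>0$ then $r\ge N-n-m_1\ge N/2$, so in every case $m\le r/2$. Let $\mathcal F_k$ be generated by the next $k$ outcomes of arm $1$. Say that the arm \emph{passes} if its overall success proportion after $m$ further outcomes is at least $\lambda+2M$. By (\ref{eq:post}) there is a negligible $\epsilon_N$ such that
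\[
\Pb(\theta_1<\lambda+M\mid\mathcal F_m)\le\epsilon_N\ \mbox{ on a pass},\qquad
\Pb(\theta_1\ge\lambda+3M\mid\mathcal F_m)\le\epsilon_N\ \mbox{ otherwise}.
\]

If $m=0$, the arm passes by (ii), and we take $\rho=r$. If $m>0$, consider stopping times with values in $\{0,\ldots,m\}\cup\{r\}$ that take the value $r$ only on a pass. With $\epsilon=\eta/8$, choose one that maximises
\[
\Eb\big[\epsilon rM\ind\{\rho=r\}-\min(\rho,m)\{M+(\lambda-\theta_1)_+\}\big].
\]
One candidate stops at $\rho_{1/M}$ if this is at most $m$, and otherwise continues to $r$ exactly when the arm passes. By (i) and (\ref{eq:barrier}) it reaches $r$ with probability at least $x/2$. Its value is therefore at least $\epsilon NMx/4-m_1M-2/M$, which is positive for large $N$.

In both cases, then, $q=\Pb(\rho=r)>0$. Moreover, for $0\le k\le m$,
\begin{equation}\label{eq:run}
\Eb\big[(\min(\rho,m)-k)_+\{M+(\lambda-\theta_1)_+\}\bigm|\mathcal F_k\big]\le\epsilon rM\,\Pb(\rho=r\mid\mathcal F_k).
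\end{equation}
This is trivial if $m=0$, and otherwise holds because stopping at time $k$ cannot improve $\rho$. The event $\{\nu_1=k\}$ is determined by $\mathcal F_k$, the control's outcomes and the randomization. So conditional expectations for arm $1$ given $\mathcal F_k$ are unchanged by also conditioning on this event and on $\theta_0$.

We split (\ref{eq:inter}) at $\lambda$. For $k\le m$ we have $(\rho-k)_+=(\min(\rho,m)-k)_++(r-m)\ind\{\rho=r\}$. The posterior mean of $\theta_1-\lambda$ is at least $M/2$ on a pass, so (\ref{eq:run}) gives
\[
\Eb[(\theta_1-\lambda)(\rho-k)_+\mid\mathcal F_k]\ge(1/4-\epsilon)rM\,\Pb(\rho=r\mid\mathcal F_k)\ge0 .
\]
On $\{\nu_1>m\}$, the factor $(\rho-\nu_1)_+$ vanishes unless $\rho=r$. Hence
\begin{equation}\label{eq:part1}
\Eb[(\theta_1-\lambda)(\rho-\nu_1)_+]\ge-N\,\Pb(\theta_1<\lambda,\ \rho=r)\ge-N\epsilon_Nq .
\end{equation}

For the other part, (\ref{eq:run}) and $m\le r/2$ give, for every $k\le r$,
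\[
\Eb[(\rho-k)_+\ind\{\rho<r\}\mid\mathcal F_k]\le2\epsilon(r-k)\Pb(\rho=r\mid\mathcal F_k),
\]
the left side being zero for $k>m$. Multiply by $(\theta_0-\lambda)_+\ind\{\nu_1=k\}$, take expectations and sum over $k$. As $\nu_0=r-\nu_1$, and $(\rho-\nu_1)_+=\nu_0$ on $\{\rho=r\}$, this yields
\[
\Eb[(\lambda-\theta_0)(\rho-\nu_1)_+]\ge\Eb\big[\nu_0\{(\lambda-\theta_0)_+-(1+2\epsilon)(\theta_0-\lambda)_+\}\ind\{\rho=r\}\big].
\]
Given the outcomes of arm $1$, $\nu_0$ is a stopping time for the control with $1\le\nu_0\le N$. By (\ref{eq:closed}) the right side is at least
\[
\{1-(1+\eta/4)(1-\eta/3)\}\,q\,\Eb(\lambda-\theta_0)_+\ge c\eta q/\sqrt N,
\]
where we used (\ref{eq:normal}) and $\lambda\ge\hat p_{0,\tau}$. Adding (\ref{eq:part1}) gives $\Eb[(\theta_1-\theta_0)(\rho-\nu_1)_+]>0$ for large $N$. This contradicts (\ref{eq:inter}).\done

\section{APPENDIX C: Null Distribution and Power}

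\subsection{A mixture likelihood ratio}

Let $1\prec n\prec\min(N,T)$ and put
\[
z=\sqrt{2\log(T/n)},\qquad\delta_n=z/\sqrt n,\qquad\pi_n=z^2n/T=2t\log(1/t).
\]
Fix a reference value $\bar p\in[a,1-a]$ and write $Z=Z_\tau(\bar p)$. Let $\Lambda_\tau(\xi)$ be the likelihood ratio of $\bar p-\xi\sigma(\bar p)$ to $\bar p$ for the first $\tau$ control outcomes. For given $\tau$ it is an increasing function of $Z$, defined for all real $Z$. For fixed $u_1>0$, and $u_1<u_2\le2\ell^3$, define
\[
W_\tau=\int_{u_1\delta_n}^{u_2\delta_n}\Lambda_\tau(\xi)\,\frac{2z^4}{T\xi^3}\,d\xi,\qquad\mbox{so that}\qquad W_0=(u_1^{-2}-u_2^{-2})\pi_n .
\]
Taylor expansion gives
\begin{equation}\label{eq:LR}
\log\Lambda_\tau(\xi)=\xi\sqrt\tau Z-\xi^2\tau/2+O(\xi^2\sqrt\tau|Z|+\xi^3\tau).
\end{equation}
The error is uniformly $o(1)$ for $\tau\le n$ and $|Z|\le\ell^2$.

Now let $\tau\in[n/\ell^6,n]$ and $Z=z_w(\tau)$, so that $Z\sim z$. Substituting $y=\xi\sqrt\tau$, and using $e^{yZ-y^2/2}=\phi(y-Z)/\phi(Z)$ and (\ref{eq:z}), we find
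\begin{equation}\label{eq:level}
W_\tau=\frac{1+o(1)}{w}\int_{u_1z\sqrt{\tau/n}}^{u_2z\sqrt{\tau/n}}(z/y)^3\phi(y-Z)\,dy .
\end{equation}
The integral is at most $1+o(1)$. Indeed $z/y\le\ell^3/u_1$ throughout, while for fixed $\epsilon>0$ the normal mass on $y<(1-\epsilon)z$ is $\prec1$. If $u_1<1$ and $u_2=2\ell^3$, the range contains $[u_1z,2z]$ and the integral tends to one.

\subsection{Proof of Theorems \ref{thm:null} and \ref{thm:power}}

\emph{Upper bound for the null probability.} Take $p\in H_0$, $\bar p=p_0$, $u_1<1$ and $u_2=2\ell^3$. Then $W_\tau$ is a non-negative martingale. By Lemma \ref{lem:early} and (\ref{eq:level}), outside an event of probability $o(\pi_n)$, $N_0\le n$ implies $\max_\tau W_\tau\ge(1-o(1))/(1+\eta)$. Ville's maximal inequality gives
\[
\PP_p(N_0\le n)\le\{(1+\eta)u_1^{-2}+o(1)\}\pi_n .
\]
Let $\eta\to0$ and $u_1\to1$.

\emph{Power of the count.} For fixed $u>1$ we claim that
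\begin{equation}\label{eq:consistent}
\PP_p(N_0\le n)\to1\quad\mbox{uniformly on }H_{u\delta_n}.
\end{equation}
If $N_0>n$, the control is used in a block that it starts with count $\tau\in(n-B,n]$. For these finitely many $\tau$, Chebyshev's inequality gives $Z_\tau(p_*)\ge(u-o(1))z-O_{\PP}(1)$. This exceeds $z_{1/2}(\tau)\sim z$ with probability tending to one, so Lemma \ref{lem:late} gives (\ref{eq:consistent}).

\emph{Lower bound for the size of any test.} Fix $1<u_1<u_2$ and $0<\eta<1/3$. Take $p$ with $p_0=p_*$, and let $\bar p=p_*$. Let $\PP_\xi$ be the law of the trial when $p_0$ is lowered to $p_*-\xi\sigma(p_*)$. As $a$ is arbitrary, the Lemmas apply to these laws. The likelihood ratio of $\PP_\xi$ to $\PP_p$ for all the trial data is $\Lambda_{N_0}(\xi)$.

The event $F=\{W_{N_0}\le1/(1-3\eta)\}$ has $\PP_\xi(F)\to1$, uniformly for $\xi\in[u_1\delta_n,u_2\delta_n]$. To see this we may assume $\mathcal E$, the conclusion of Lemma \ref{lem:late}, and $N_0\le n$. There are two cases.

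If $N_0\ge n/\ell^6+B$, apply Lemma \ref{lem:late} to the last block in which the control is used. One block changes $Z_\tau$ by $O(\tau^{-1/2})$, so $Z_{N_0}(p_*)\le z_{1-2\eta}(N_0)$. Then $F$ holds by (\ref{eq:level}).

If $N_0<n/\ell^6+B$, then $\xi\sqrt{N_0}\le Cz/\ell^3$, and $|Z_{N_0}(p_*)|\le C\ell$ when $N_0\ge1$. So (\ref{eq:LR}) gives $W_{N_0}\sim W_0\to0$, and again $F$ holds.

For any test $\psi$, Fubini's theorem now gives
\begin{equation}\label{eq:size}
\EE_p\psi\ge(1-3\eta)\EE_p[\psi W_{N_0}\ind_F]\ge(1-3\eta)(u_1^{-2}-u_2^{-2})\,\pi_n\Big\{\inf_\xi\EE_\xi\psi-o(1)\Big\}.
\end{equation}
The constant in front can be made arbitrarily close to one. Taking $\psi=\ind\{N_0\le n\}$ and using (\ref{eq:consistent}) completes the proof of Theorem \ref{thm:null}.

\emph{Optimal power.} Take $n=2\log(T\delta^2)/\delta^2$. Then $1\prec n\prec\min(N,T)$, $\delta_n\sim\delta$ and $\pi_n\sim\alpha/R$. With $p_*=1/2$, the laws $\PP_\xi$ above belong to $H_\delta$ for large $N$. So (\ref{eq:size}) bounds the guaranteed power of any level $\alpha$ test by $\min(1,R)+o(1)$.

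Conversely, let $n'=(1+\eta)n$ and $s=\sup_{H_0}\PP_p(N_0\le n')$. By Theorem \ref{thm:null}, $s\sim(1+\eta)\alpha/R$. Reject with probability $\min(1,\alpha/s)$ when $N_0\le n'$. This test has level $\alpha$. By (\ref{eq:consistent}) applied to $n'$, its power on $H_\delta$ is at least $\min\{1,R/(1+\eta)\}-o(1)$. Now let $\eta\to0$ sufficiently slowly.

If $\liminf R>1$, then eventually $s\le\alpha$ for a small fixed $\eta$. The largest level $\alpha$ critical value is then at least $\lfloor n'\rfloor$, which gives the last claim.\done

\subsection{Proof of Theorem \ref{thm:univ}}

Fix a null point $p'$ and any $c'>0$. Let $p''$ be obtained from $p'$ by raising the control's success probability by a small $\eta$. The control is the unique best arm at $p''$, so Markov's inequality for $N-N_0$ gives $\PP_{p''}(N_0\le c'\ell)=O(\ell/N)$. On this event the likelihood ratio of $p'$ to $p''$ is at most $N^{Cc'\eta}$. Letting $\eta\to0$,
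\begin{equation}\label{eq:univ}
\PP_{p'}(N_0\le c'\ell)\le N^{-1+o(1)}.
\end{equation}

Now take $p'=(p_*,p_1,\ldots,p_J)$ and $I=I(p_0,p_*)$. Let $L_\tau$ be the log likelihood ratio of $p$ to $p'$ after $\tau$ control outcomes, so that $L_\tau/\tau\to I$ almost surely under $p$. For $c'I<\gamma<1$, (\ref{eq:univ}) gives
\[
\PP_p(N_0\le c'\ell)\le\PP_p\Big(\max_{\tau\le c'\ell}L_\tau>\gamma\ell\Big)+N^\gamma\PP_{p'}(N_0\le c'\ell)\to0 .
\]
Together with the assumed bound on $\EE_pN_0$, this shows that $N_0/\ell\to1/I$ in probability. The count test therefore has power tending to one. It also follows that $L_{N_0}/\ell\to1$ in probability, so any test satisfies $\EE_p\psi\le o(1)+N^{1+\epsilon/2}\EE_{p'}\psi$.\done

\subsection{Proof of Corollary \ref{cor}}

Let $\bar N=4\log^2(1/\alpha)/(\alpha\delta^2)$. For $\delta^{-2}\le N=O(\bar N)$, the assumptions give $1\prec1/\alpha$ and $1\prec1/\delta$. If $N\sim c\bar N$ with $c>\gamma$, Theorem \ref{thm:power} applies with $R\to c$, and a test based on $N_0$ eventually has power at least $\gamma$.

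Suppose instead that $\delta^{-2}\le N\le c\bar N$ with $c<\gamma$. Define $\delta'\ge\delta$ by
\[
\delta'^2=\max\{\delta^2,\ \min(\alpha^{-1/2},\delta^{-1})/N\}.
\]
Then $1\prec\delta'^{-2}\prec N$ and $N\delta'^2\le c\bar N\delta^2$, so Theorem \ref{thm:power} applies to $\delta'$ with $R\le c+o(1)$. As $H_{\delta'}\subset H_\delta$, no test has power $\gamma$ throughout $H_\delta$.

Finally, if $N<\delta^{-2}$, the divergence between a point of $H_\delta$ and a point of $H_0$ is bounded, so the power at that point tends to zero with $\alpha$.\done

\end{document}
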